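\documentclass[11pt]{article}
\usepackage[utf8]{inputenc}
\usepackage[margin=2.5cm]{geometry}
\usepackage{amssymb,amsmath,amsthm}
\usepackage{enumerate}

\title{Majority dynamics on random graphs: the label propagation case}
\author{Claude}
\date{Autonomous unpublished manuscript}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{claim}[theorem]{Claim}

\newcommand{\bin}{\mathrm{Bin}}
\newcommand{\prb}[1]{\mathbb{P}\left(#1\right)}
\newcommand{\E}[1]{\mathbb{E}\left[#1\right]}
\newcommand{\eps}{\varepsilon}
\newcommand{\Fcal}{\mathcal{F}}
\newcommand{\Dcal}{\mathcal{D}}

\begin{document}
\maketitle

\begin{abstract}
We analyse majority dynamics with sequential updates when every vertex starts in a state of its own. This is the asynchronous label propagation algorithm for community detection. On $G(n,p)$ we locate its threshold for unanimity up to a constant factor, at $np\asymp\sqrt{n/\log n}$. Below the threshold no state is ever held by more than $O(\log n)$ vertices, while above it two rounds produce unanimity. We also determine the phases of the algorithm on the stochastic block model with edge probabilities $p$ inside the blocks and $q$ across them. For $p\le(\log n)^{-C}$ above the same threshold, it recovers the blocks exactly if $q\le p^3$, and it merges all of them if $q\ge p^3(\log n)^C$.
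\end{abstract}

\section{Majority dynamics with sequential updates}

Let $G=(V,E)$ be a finite graph whose vertices hold states. The process considered here starts with as many states as there are vertices: vertex $v$ is initially in state $v$. In each \emph{round} the vertices are updated one at a time, in a uniformly random order that is independent of everything else. The updated vertex counts the current states of its neighbours. If its own state is among the most frequent ones, or if it has no neighbours, it does nothing. Otherwise it \emph{moves} to a state chosen uniformly from the most frequent ones. The set $C_\ell$ of vertices in state $\ell$ is called a \emph{class}. Every move increases the number of edges inside classes, so the process eventually stops.

This is the \emph{label propagation algorithm} of Raghavan, Albert and Kumara~\cite{RAK}, with the usual convention that a vertex keeps its state whenever that state is among the most frequent (see Barber and Clark~\cite{BC}). The final classes are reported as the communities of the graph. The algorithm is widely used, but little has been proved about its output.

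With two states, majority dynamics on $G(n,p)$ is much better understood. Benjamini et al.~\cite{BCOTT} conjectured that synchronous updates lead from a random start to near-unanimity whenever $np\to\infty$. Fountoulakis, Kang and Makai~\cite{FKM} proved this for $np\gg n^{1/2}$, and Goel and Sah~\cite{GS} recently did so for $np\ge n^{\eps}$. Mohan and Pra{\l}at~\cite{MP} studied asynchronous updates from a biased start. For any fixed number of states, Chellig and Fountoulakis~\cite{CF} showed that three synchronous rounds suffice when $np\gg n^{2/3}$. They also drew attention to label propagation, where the number of states is $n$.

The rigorous results on label propagation in random graphs that we are aware of concern synchronous variants, in which a vertex also counts its own state and some or all ties go to the smallest state. Kothapalli, Pemmaraju and Sardeshmukh~\cite{KPS} proved that one such variant recovers planted blocks when $p\ge C(\log n/n)^{1/4}$ and $q\le p^2/C$. They conjectured that logarithmic degrees suffice. Knierim et al.~\cite{KLPSS} disproved this by showing that unanimity fails for $np\le n^{\eps}$, for some small $\eps>0$. In the other direction, Kiwi, Lichev, Mitsche and Pra{\l}at~\cite{KLMP} proved unanimity for $np\ge n^{5/8+\eps}$. As far as we know, not even the exponent of the threshold has been determined for any variant, and no threshold for recovery is known.

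\subsection{Results}
We determine both thresholds for the sequential algorithm.

\begin{theorem}\label{thm:gnp}
There are constants $c,C>0$ such that the following hold a.a.s.\ on $G(n,p)$. If $p\le c/\sqrt{n\log n}$, then no class ever has more than $C\log n$ vertices. If $C/\sqrt{n\log n}\le p\le(\log n)^{-C}$, then all vertices have the same state after two rounds.
\end{theorem}

This is the case $r=1$ of our main result. In the \emph{stochastic block model} the vertex set consists of blocks $V_1,\ldots,V_r$ of size $n$. Pairs of vertices are edges independently, with probability $p$ inside a block and $q$ across blocks.

\begin{theorem}\label{thm:main}
For every $r\ge1$ there are constants $c,C>0$ such that the following hold a.a.s.\ on the stochastic block model with $0\le q\le p$.
\begin{enumerate}[(i)]
\item If $p\le c/\sqrt{n\log n}$, then no class ever has more than $C\log n$ vertices.
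\item If $C/\sqrt{n\log n}\le p\le(\log n)^{-C}$ and $q\le p^3$, then from the end of the second round onwards the classes are exactly $V_1,\ldots,V_r$.
\item If $C/\sqrt{n\log n}\le p\le(\log n)^{-C}$ and $q\ge p^3(\log n)^C$, then all vertices have the same state after two rounds.
\end{enumerate}
\end{theorem}

In particular, let $r\ge2$, $p=n^{-\alpha}$ and $q=n^{-\beta}$ with $0<\alpha\le\beta$. Then the algorithm recovers the blocks \emph{if and only if} $\alpha<1/2$ and $\beta\ge3\alpha$. Part (i) shows that it fails on sparser graphs even when there are no edges between the blocks. By part (iii), it also fails when $q/p$ is a positive constant, however small.

These theorems are about sequential updates. They do not settle the threshold of the synchronous variants, or the conjecture of~\cite{BCOTT}.

\subsection{Outline of the proof and the structure of the paper}
\begin{enumerate}
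\item During the first round, the edges at the next vertex to be updated are conditionally independent (Section~\ref{sec:first}). Consequently, a class of size $m$ gains a vertex with probability of order $m/n+m^2p^2$. The linear term creates classes of size up to about $\log n$. The quadratic term is comparable to it at that size when $np^2\log n\asymp1$.
\item Above the threshold, the quadratic term makes some class take off after about $p^{-2}$ steps. We compare the large classes with independent birth processes, and an anti-concentration estimate shows that a single class takes off first (Section~\ref{sec:leader}).
\item This class has a lead of $w$ steps, where $w$ is $p^{-2}$ up to logarithmic factors. In that time it gains about $w^3q^2$ vertices in each other block. This explains the threshold $q=p^3$ (Section~\ref{sec:after}).
\item Below the threshold we must control all rounds. A potential function shows that, in each connected set of moves, those that are not of the simplest kind are at most twice as many as the independent cycles. Cycles are expensive, and a first moment argument applies (Section~\ref{sec:sparse}).
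\end{enumerate}
The comparison in step 2 is in the spirit of Rubin's construction for reinforced urns (see Davis~\cite{Davis}). Step 4 uses the Aizenman--Lebowitz device~\cite{AL} of examining the first large component. The order $1/\sqrt{n\log n}$ is also the threshold for a contagious pair in $2$-neighbour bootstrap percolation~\cite{FKR}.

\subsection{Some notation and concentration bounds}
We write $N=rn$ and $\omega=\log n$. The probability of the edge $uv$ is $p_{uv}$, and $p_{bb'}$ is the edge probability between $V_b$ and $V_{b'}$. Implied constants depend only on $r$. An event holds \emph{a.a.s.} if its probability tends to $1$ as $n\to\infty$.

If $X$ is binomial or hypergeometric with mean $\mu$, then (see~\cite[Chapter 2]{JLR})
\begin{equation}\label{eq:chernoff}
\prb{X\le\mu/2}\le e^{-\mu/8},\qquad \prb{X\ge t}\le e^{-t}\quad\text{for }t\ge7\mu.
\end{equation}
By stochastic domination, we also apply these bounds to sequences of trials whose conditional success probabilities are bounded from below or from above.

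Suppose that an adapted process $X_i\ge0$ has increments in $\{0,1\}$ and increases with conditional probability at most $\alpha X_i$. Put $\theta_i=(1+2\alpha)^{-i}$. Since $1+\alpha X(e^{\theta}-1)\le e^{2\alpha\theta X}$ for $0\le\theta\le1$, the process $e^{\theta_iX_i}$ is a supermartingale. Hence
\begin{equation}\label{eq:yule}
\prb{X_T\ge m}\le\exp\left(X_0-e^{-2\alpha T}m\right).
\end{equation}

Finally, we use Meyer's time change theorem; see Brown and Nair~\cite{BN}.
\begin{theorem}\label{thm:meyer}
Let $X_1,\ldots,X_k$ be counting processes that start at $0$, have no common jumps, and have bounded predictable intensities $\lambda_1,\ldots,\lambda_k$. On an extension of the probability space there are independent Poisson processes $\Pi_1,\ldots,\Pi_k$ of rate $1$ such that $X_j(t)=\Pi_j(\int_0^t\lambda_j(s)\,ds)$ for all $j$ and $t$.
\end{theorem}
To apply it, we let the updates take place at the points of an independent Poisson process of rate $p^{-2}$. We use the word \emph{time} for this continuous parameter. An event of conditional probability $\rho$ per update then has intensity $\rho/p^2$.

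\section{Some observations about the first round}\label{sec:first}

\subsection{The conditional distribution of the edges}
Let $v_i$ be the vertex updated at \emph{step} $i$ of the first round. The \emph{supporters} of an update are the neighbours of the updated vertex that hold its resulting state. A move with one supporter occurs exactly when the neighbours have distinct states, all different from that of the mover. The supporter is then a uniformly random neighbour. Such a move is called \emph{simple} if it occurs in the first round.

Vertex $\ell$ is the \emph{founder} of $C_\ell$, and the other members of $C_\ell$ are its \emph{recruits}. During the first round only the founder can leave a class. A vertex is \emph{waiting} if it has not yet been updated. It is \emph{fresh} if, in addition, its class has no recruits. A waiting vertex that is not fresh is adjacent to its first recruit, so only fresh vertices make simple moves.

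Let $\Fcal_i$ record, for every $j\le i$, the vertex $v_j$, its state after step $j$, and its supporters. A pair $v_ju$ is \emph{exposed} if $u$ and $v_j$ had the same state just after step $j$. Thus $\Fcal_i$ determines which exposed pairs are edges. If $v_j$ has no supporters then it is isolated, and we say that it is \emph{recorded as isolated}.

\begin{lemma}\label{lem:law}
Condition on $\Fcal_i$.
\begin{enumerate}[(a)]
\item An unexposed pair $uv$ is an edge with probability at most $p_{uv}$, even conditionally on all other pairs.
\item Let $v$ be waiting, and condition also on $G-v$. The pairs $uv$ with $u\notin C_v$ are unexposed, and they are edges independently. Suppose that $u\notin C_v$ has no neighbour in $C_v\setminus\{v\}$ and is not recorded as isolated, and let $D$ be its degree in $G-v$. Then $uv$ is an edge with probability at least $p_{uv}(1-1/\max\{2,D\})$.
\end{enumerate}
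\end{lemma}
\begin{proof}
The conditional law of the unexposed pairs is their product law reweighted by $\prod_{j\le i}W_j$. Here $W_j$ is the probability that $v_j$ makes its recorded choice, given the recorded states before step $j$. The factor $W_j$ depends only on the edges at $v_j$. An unexposed edge at $v_j$ counts for a state other than the chosen one, so it can only decrease $W_j$. This gives (a).

A pair containing the waiting vertex $v$ is exposed only if its other vertex has joined $C_v$. Once $G-v$ is fixed, $W_j$ depends on the single pair $v_jv$, which gives independence. Now let $u$ be as in the last assertion. If $u$ is waiting, no factor depends on $uv$. If $u=v_j$, the edge $uv$ adds one state of multiplicity one to those seen by $u$. This changes $W_j$ only if $u$ made a simple move, in which case $W_j$ changes from $1/D$ to $1/(D+1)$.
\end{proof}

\begin{claim}\label{clm:simple}
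Suppose that $np<1$, or that no block has more than $n/2$ vertices recorded as isolated. Given $\Fcal_i$, the identity of $v=v_{i+1}$ and the graph $G-v$, the probability that $v$ makes a simple move with supporter $u$ is at most $6p_{uv}/(np)$.
\end{claim}
\begin{proof}
We may assume that $v$ is fresh. The probability is at most $p_{uv}\E{1/(1+Z)}$, where $Z$ counts the neighbours of $v$ other than $u$. This suffices if $np<1$. Otherwise, Lemma~\ref{lem:law}(b) shows that $Z$ dominates $\bin(\lceil n/3\rceil,p/2)$, whence $\E{1/(1+Z)}\le6/(np)$.
\end{proof}

\subsection{The growth rates of the classes}
From here to the end of Section~\ref{sec:after} we assume that $C/\sqrt{n\log n}\le p\le\omega^{-C}$, where $C$ is large in terms of $r$. If $r\ge2$ and $q\ge p\,\omega^{-60}$, we say that the blocks are \emph{coupled} and set $L=\lfloor\omega^{2000}\rfloor$. Otherwise we set $L=\lfloor\omega^{20}\rfloor$. We take $C$ so large that $p\le L^{-16}$.

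Write $m_\ell=|C_\ell|$ after step $i$, and put
\[
\Phi=p^2\sum_{k}m_k(m_k-1),\qquad \Phi_\ell=p^2\sum_{k\ne\ell}m_k(m_k-1),\qquad
\mu_{\ell,b}=\sum_{b'}p_{bb'}|C_\ell\cap V_{b'}|.
\]
Let $\rho_{\ell,b}$ be the probability, given $\Fcal_i$, that $v_{i+1}$ lies in $V_b$ and moves to state $\ell$.

We need two more $\Fcal_i$-measurable quantities. Let $a_b$ be the proportion of the waiting vertices that lie in $V_b$ and have at most one neighbour in their own class. Imagine adding a new vertex to $V_b$ with independent edges, and let $Z_b$ be the number of classes in which it has at least two neighbours. Put
\[
\psi_b=\E{1/(1+Z_b)\mid\Fcal_i},\qquad \kappa_b=a_b\psi_b .
\]

Let $\Dcal$ be the event that every vertex has at least $np/2$ neighbours in its own block. By~\eqref{eq:chernoff} and Doob's maximal inequality, a.a.s.
\begin{equation}\label{eq:regular}
\prb{\Dcal^c\mid\Fcal_i}\le n^{-10}
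\end{equation}
for all $i$. When~\eqref{eq:regular} holds, no vertex is recorded as isolated. Also, for $i\le n/10$, every block contains at least $n-2i\ge0.8n$ fresh vertices.

\begin{lemma}\label{lem:rates}
There is $c_0=c_0(r)>0$ such that the following hold whenever $i\le n/10$ and~\eqref{eq:regular} is satisfied.
\begin{enumerate}[(i)]
\item $\sum_b\rho_{\ell,b}\le 6m_\ell/n+m_\ell^2p^2$.
\item If $\Phi_\ell\le1$ and $|C_\ell\cap V_{b'}|\ge m\ge2$, then $\rho_{\ell,b}\ge c_0\min\{1,(mp_{bb'})^2\}$.
\item If $\Phi\le1$ and all classes have at most $L^3$ vertices, then $\kappa_b=\Omega(1)$ and
\[
\rho_{\ell,b}=\tfrac12\kappa_b\,\mu_{\ell,b}^2+O(\omega p\,\mu_{\ell,b}).
\]
\end{enumerate}
\end{lemma}
\begin{proof}
A move to $\ell$ is either simple or uses two unexposed edges into $C_\ell$. So (i) follows from Claim~\ref{clm:simple} and Lemma~\ref{lem:law}(a).

For (ii), note that $v_{i+1}$ is a fresh vertex of $V_b$ with probability at least $0.8/r$. Apply Lemma~\ref{lem:law}(b) to this vertex. Its number of neighbours in $C_\ell$ dominates $\bin(m,p_{bb'}/2)$. Independently, with probability at least $1-\Phi_\ell/2\ge1/2$, it has at most one neighbour in every other class.

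The calculation for (iii) is given in Appendix~\ref{app:rates}.
\end{proof}

\subsection{On the sizes of the classes}
Set
\[
\Lambda=\lceil\log(1/p)\rceil,\qquad K=200/c_0,\qquad I=\left\lceil\frac{K}{p^2\Lambda}\right\rceil.
\]
Our assumption on $p$ gives $p^2\Lambda\ge C^2/(3n)$, so $I\le n/100$ if $C$ is large. Let $\hat m_\ell$ be the number of vertices that have held state $\ell$ so far.

\begin{claim}\label{clm:sizes}
A.a.s., at every step $i\le2I$,
\begin{equation}\label{eq:sizes}
\sum_{\ell:\,\hat m_\ell\ge2}\min\{\hat m_\ell,L^3\}^2\le I\sqrt\Lambda
\qquad\text{and}\qquad
|\{\ell:\hat m_\ell\ge\Lambda\}|\le IL^{-8}.
\end{equation}
\end{claim}
\begin{proof}
We stop counting if~\eqref{eq:regular} fails. At most $2I$ states acquire a recruit in these steps. Follow one of them from the step at which it acquires its first recruit. While $\hat m_\ell\le\Lambda$, Lemma~\ref{lem:rates}(i) shows that $\hat m_\ell$ increases with probability at most $\alpha\hat m_\ell$, where $\alpha=6/n+\Lambda p^2$. As $\alpha I=O(1)$, inequality~\eqref{eq:yule} gives $\gamma=\gamma(r)>0$ such that, at step $2I$,
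\[
\prb{\hat m_\ell\ge m}\le e^{2-\gamma m}\qquad\text{for }m\le\Lambda.
\]
For $C$ large we have $e^{2-\gamma\Lambda}\le L^{-9}$. The left-hand sides in~\eqref{eq:sizes} are non-decreasing in $i$, and at step $2I$ their expectations are $O(I)$ and $O(IL^{-9})$, respectively. Now apply Markov's inequality.
\end{proof}

In the next two sections we tacitly stop the process when~\eqref{eq:regular} or~\eqref{eq:sizes} first fails. A.a.s.\ this does not happen by step $2I$. By~\eqref{eq:sizes}, we have $\Phi=O(\Lambda^{-1/2})=o(1)$ as long as all classes have at most $L^3$ vertices. The same bound holds for $\Phi_\ell$ as long as all classes other than $C_\ell$ have at most $L^3$ vertices.

\section{The emergence of a leading state}\label{sec:leader}
Let $\tau$ be the first step after which some class has $L^3$ vertices.

\subsection{Some class takes off}
\begin{lemma}\label{lem:takeoff}
A.a.s.\ $\tau\le I$.
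\end{lemma}
\begin{proof}
All estimates below are for steps before $\tau$, so that $\Phi=o(1)$. We argue in three stages.

First, let $U=\sum_{\ell,b}\max\{|C_\ell\cap V_b|-1,0\}$. This changes by at most one in each step. It increases when a fresh vertex makes a simple move whose supporter is in its own block. By Lemma~\ref{lem:law}(b), a fresh vertex has, with probability $1-o(1)$, at least $np/3$ neighbours in its own block, at most $2rnp$ neighbours in all, and no two neighbours in one class. So $U$ increases with probability $\Omega(1)$. It can decrease only if a non-fresh vertex moves. Such a move has at least two supporters, so it has probability at most $\Phi$. By Azuma's inequality, a.a.s.\ $U=\Omega(I)$ at all steps between $I/3$ and $2I/3$ that precede $\tau$.

Next, consider those steps. By Lemma~\ref{lem:rates}(ii), the updated vertex joins a class that already has two vertices in its block with probability $\Omega(Up^2)=\Omega(1/\Lambda)$. After such a move, the class has two recruits in one block. Each class accounts for at most $L^3$ of these moves. Hence a.a.s.\ either $\tau\le2I/3$, or by step $2I/3$ there are $\Omega(I/(\Lambda L^3))\ge1/p$ classes with two recruits in one block.

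Finally, fix these classes, and one such block for each. While a class has $m$ recruits in its block, this number increases with intensity at least $c_0m^2$. By Theorem~\ref{thm:meyer}, the time it needs to reach $L^3$, unless $\tau$ comes first, is at most $c_0^{-1}\sum_{m\ge1}E_m/m^2$. Here the $E_m$ are standard exponential variables, independent over $m$ and over the classes.

Put $\xi=c_0K/(4\Lambda)=50/\Lambda$ and $m_0=\lceil4/\xi\rceil$. By Markov's inequality, $\sum_{m>m_0}E_m/m^2\le\xi/2$ with probability at least $1/2$. If $E_m\le m^2/m_0^2$ for all $m\le m_0$, then the remaining terms add up to at most $1/m_0\le\xi/4$. Therefore
\[
\prb{\sum_{m\ge1}\frac{E_m}{m^2}\le\xi}\ge\frac12\prod_{m=1}^{m_0}\frac{m^2}{2m_0^2}\ge\frac12(2e^2)^{-m_0}\ge p^{1/2}.
\]
A.a.s.\ this event occurs for one of our $1/p$ or more classes. Then step $\tau$ comes within time $\xi/c_0\le Ip^2/4$, and a.a.s.\ fewer than $I/3$ steps take place in that time.
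\end{proof}

\subsection{Only one class takes off}
We need an anti-concentration property of minima.

\begin{claim}\label{clm:gap}
Let $T_j=\alpha_jS_j+\beta_j$, for at most $n^2$ indices $j$. Suppose that $\alpha_j\ge1/(4L^2)$ and $\beta_j$ are constants, and that the $S_j$ are independent, each being a sum of $L$ independent standard exponential variables. Then a.a.s.\ the smallest $T_j$ is smaller than every other one by more than $\eta:=L^{-7/4}$.
\end{claim}
\begin{proof}
The density of $S_j$ is proportional to $s^{L-1}e^{-s}$. On $|s-L|\le3\omega\sqrt L$ its logarithmic derivative is $O(\omega/\sqrt L)$. So there it varies by a bounded factor over intervals of length $2\sqrt L/\omega$. Let $\Delta=4L^{1/4}$. For $|s-L|\le2\omega\sqrt L$, comparing $(s,s+\Delta]$ with $(s-\sqrt L/\omega,s]$ gives
\[
\prb{s<S_j\le s+\Delta}\le O(\omega L^{-1/4})\,\prb{S_j\le s}.
\]
For all other $s$ the left-hand side is $e^{-\Omega(\omega^2)}\le n^{-3}$. Note that $\eta/\alpha_j\le\Delta$. Let $T^{(j)}=\min_{k\ne j}T_k$, which is independent of $T_j$. The probability that the claim fails is at most
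\[
\sum_j\prb{T^{(j)}<T_j\le T^{(j)}+\eta}\le O(\omega L^{-1/4})\sum_j\prb{T_j\le T^{(j)}}+\frac1n.
\]
The last sum equals $1$, and $\omega L^{-1/4}\to0$.
\end{proof}

\begin{lemma}\label{lem:unique}
A.a.s., after step $\tau$ all classes but one have at most $rL^2$ vertices.
\end{lemma}
\begin{proof}
If the blocks are coupled, a \emph{unit} is the set of recruits of a class, and its \emph{profile} is the vector $x=(x_1,\ldots,x_r)$ of its sizes in the blocks. Otherwise a unit is the set of recruits of a class in one block $V_b$, and its profile has the single coordinate $x_b$. We write $|x|$ for the size of the unit. Units do not shrink during the first round.

Let $\tau_0<\tau$ be the first step after which some unit has size $L$. By Lemma~\ref{lem:takeoff} we may assume that $\tau_0\le I$. Condition on $\Fcal_{\tau_0}$ and measure time from this step. Call a unit a \emph{contender} if its size is now at least $L/\omega$. We follow the process up to time $t_1=\sqrt\omega/L$ or step $\tau$, whichever comes first. A.a.s.\ this window contains at most $w_0=2t_1/p^2$ steps.

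\medskip\noindent\emph{The coefficients $\kappa_b$ hardly change in the window.}
Each step changes $a_b$ by $O(1/n)$, and $w_0/n=O(\omega^{3/2}/L)$ because $1/n\le\omega p^2$. The variable $Z_b$ is a sum of independent indicators, one for each class. So the change in $\psi_b$ is at most the sum of the absolute changes in their means. Each step alters at most two classes, so the classes with $\hat m_\ell<\Lambda$ contribute $O(w_0\Lambda p^2)=O(\omega^{3/2}/L)$. By~\eqref{eq:sizes}, the others contribute at most $IL^{-8}L^6p^2=O(L^{-2})$. Thus $\kappa_b$ stays within a factor $1+O(\omega^{3/2}/L)$ of its value $\kappa_b^0$ at step $\tau_0$.

\medskip\noindent\emph{The intensities.}
For a unit of $C_\ell$ with profile $x$, and each coordinate $b$ of that profile, put
\[
y_b(x)=\sum_{b'}\frac{p_{bb'}}{p}\,x_{b'},\qquad \lambda_b(x)=\tfrac12\kappa_b^0\,y_b(x)^2,
\]
where $b'$ ranges over the coordinates of the profile. Then $\mu_{\ell,b}/p=y_b(x)+O(1)$. The error comes from the founder and, if the blocks are not coupled, from at most $L^3$ vertices in other blocks, for which $L^3q\le p$.

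By Lemma~\ref{lem:rates}(iii), a unit of size at most $2L/\omega$ grows with intensity $O(L^2/\omega^2)$. Since $t_1L^2/\omega^2=o(L/\omega)$, inequality~\eqref{eq:chernoff} shows that a.a.s.\ every non-contender stays below size $2L/\omega$ in the window.

For a contender, $y_b(x)\ge L/\omega^{61}$ if the blocks are coupled, and $y_b(x)\ge L/\omega$ otherwise. In both cases Lemma~\ref{lem:rates}(iii) shows that its coordinate $b$ increases with intensity between $(1-\eps)\lambda_b(x)$ and $(1+\eps)\lambda_b(x)$, where $\eps=L^{-4/5}$.

\medskip\noindent\emph{Comparison with independent processes.}
Let $M_j(t)$ be the profile of contender $j$. Apply Theorem~\ref{thm:meyer} to the increments of all coordinates of all contenders, obtaining independent Poisson processes $\Pi_{j,b}$. Define $X_j$, up to its explosion time, by
\[
X_{j,b}(t)=M_{j,b}(0)+\Pi_{j,b}\Big(\int_0^t\lambda_b(X_j(s))\,ds\Big).
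\]
The $X_j$ are independent Markov birth processes, and $X_j((1\pm\eps)t)$ solves the same equation with $(1\pm\eps)\lambda_b$ in place of $\lambda_b$. Each $\lambda_b$ is non-decreasing in all coordinates. So, by induction over the jumps, the integrated intensities of the three processes remain ordered, and throughout the window
\begin{equation}\label{eq:sandwich}
X_j((1-\eps)t)\le M_j(t)\le X_j((1+\eps)t)\qquad\text{coordinatewise.}
\end{equation}

Let $T_j$ and $T_j'$ be the times at which $|X_j|$ reaches $L^2$ and $L^3$. Given the sequence of profiles visited by $X_j$, its holding time at size $m$ is $E_{j,m}/\nu_{j,m}$. Here the $E_{j,m}$ are independent standard exponential variables and $\Omega(m^2)\le\nu_{j,m}\le m^2$. We draw three conclusions.
\begin{itemize}
\item A.a.s.\ $E_{j,m}\le3\omega$ for all $j$ and all $m\le L^3$. So $T_j'-T_j=O(\omega/L^2)$ for all $j$.
\item The contender of size $L$ has $\E{T_j'}=O(1/L)$. So a.a.s.\ $\min_jT_j\le t_1/3$.
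\item The sum $S_j=\sum_{m=L}^{2L-1}E_{j,m}$ is independent of the ratios $E_{j,m}/S_j$, $L\le m<2L$. Condition on these ratios, on the other $E_{j,m}$ and on the profiles. Then $T_j=\alpha_jS_j+\beta_j$ with $\alpha_j\ge1/(4L^2)$, and Claim~\ref{clm:gap} applies.
\end{itemize}
Let $j^*$ minimise $T_j$. By the lower bound in~\eqref{eq:sandwich}, step $\tau$ occurs at a time $t\le T_{j^*}'/(1-\eps)<t_1$. Hence, for every $j\ne j^*$,
\[
(1+\eps)t\le T_{j^*}+O(\omega L^{-2}+\eps t_1)<T_{j^*}+L^{-7/4}<T_j.
\]
By the upper bound in~\eqref{eq:sandwich}, every unit other than $j^*$ has fewer than $L^2$ vertices after step $\tau$. A class consists of at most $r$ units and a founder, and the lemma follows.
\end{proof}

\section{After the leading state has emerged}\label{sec:after}
Let $C_\ell$ be the class that has $L^3$ vertices after step $\tau$; we call it the \emph{leader}. Put $w=\lceil1/(\omega L^2p^2)\rceil$. Then $4w\le I$ and $pw\ge L^{13}$.

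\begin{lemma}\label{lem:takeover}
Suppose that $r=1$ or $q\ge p^3\omega^C$. A.a.s., after step $\tau+4w\le2I$, every class other than the leader has at most $2rL^2$ vertices, and every vertex has $\Omega(pw)$ neighbours among the recruits of the leader.
\end{lemma}
\begin{proof}
By Lemma~\ref{lem:rates}(i), a class of size at most $2rL^2$ grows with probability $O(L^4p^2)$ per step. Its expected gain in $4w$ steps is thus $O(L^2/\omega)$. Lemma~\ref{lem:unique} and~\eqref{eq:chernoff} now give the first assertion, at all steps up to $\tau+4w$. In particular, $\Phi_\ell=o(1)$ during these steps.

We next observe the following.
\begin{equation}\label{eq:grow}
\parbox{0.8\textwidth}{If the leader has at least $L^3/(2r)$ recruits in a block, then a.a.s.\ it has $\Omega(w)$ recruits there $w$ steps later.}
\end{equation}
Indeed, by Lemma~\ref{lem:rates}(ii), a number $m\le1/p$ of recruits doubles within $\lceil2/(c_0mp^2)\rceil$ steps, except with probability $e^{-m/4}$. So it reaches $1/p$ within $O(1/(L^3p^2))=o(w)$ steps. From then on it increases with probability at least $c_0$ per step.

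At step $\tau$, statement~\eqref{eq:grow} applies to some block. So by step $\tau+w$ the leader has $\Omega(w)$ recruits in that block. During the next $w$ steps, by Lemma~\ref{lem:rates}(ii), it gains a recruit in any other given block with probability $\Omega(\min\{1,w^2q^2\})$ per step. For $C$ large we have $w\min\{1,w^2q^2\}\ge L^4$. So a.a.s.\ the leader has $L^3$ recruits in every block by step $\tau+2w$. By~\eqref{eq:grow}, it has $\Omega(w)$ recruits in every block by step $\tau+3w$.

Now fix a vertex $x$. In each of the next $w$ steps, reveal also whether the updated vertex is adjacent to $x$. With probability $\Omega(1)$ the updated vertex is a fresh vertex $v\ne x$ in the block of $x$. The additional pairs revealed so far lie in $G-v$, so Lemma~\ref{lem:law}(b) applies. With probability at least $p/2$ the vertex $v$ is adjacent to $x$. Independently, with probability $1-o(1)$, it has more than $2rL^2$ neighbours in $C_\ell\setminus\{x\}$, in which case it joins the leader. Hence $x$ gains $\Omega(pw)$ neighbours among the recruits of the leader, except with probability $e^{-\Omega(pw)}=o(1/n)$. A union bound over $x$ completes the proof.
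\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}(iii), and of (ii) for $r=1$]
In the situation of Lemma~\ref{lem:takeover}, every vertex has more neighbours in the leader than any other class has members. So the next update results in state $\ell$, and this property is preserved. By the end of the second round every vertex has been updated again.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}(ii)]
Let $I,L,w$ now be the parameters for a single block, and put $J=3rI$. Delete the edges between blocks and run the process in each block, with the induced order. A.a.s.\ each block receives at least $2I$ of the first $J$ updates. So after step $J$ each block has a leader satisfying the conclusion of Lemma~\ref{lem:takeover}.

We couple this process with the true one for $J$ steps. The edges between blocks are independent of the processes inside the blocks. On the event $\Dcal$, the first discrepancy can arise in only two ways.
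\begin{itemize}
\item The updated vertex has two neighbours in one class of another block. At most $2J$ vertices lie in classes of size at least two, so this has probability at most $4J^2q^2$.
\item The updated vertex makes a simple move, and its uniformly random neighbour lies in another block. This has probability at most $Nq/(np/2)=2rq/p$.
\end{itemize}
As $q\le p^3$ and $J=O(1/(p^2\Lambda))$, we have $4J^3q^2+2rJq/p=o(1)$. So a.a.s.\ the two processes agree up to step $J$.

By~\eqref{eq:chernoff}, a.a.s.\ the following hold for all vertices $x$ and all $J\le i\le N$. The vertex $x$ has at least $p(i-J)/(4r)-2\omega^2$ neighbours in its own block among $v_{J+1},\ldots,v_i$. It has at most $7qi+\omega^2$ neighbours in other blocks among $v_1,\ldots,v_i$.

We show by induction that every update after step $J$, in any round, results in the state of the leader of the updated vertex's own block. Suppose that this has held so far, and that $i$ distinct vertices have been updated. Then any vertex $x$ has at least
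\[
\Omega(pw)+p(i-J)/(4r)-2\omega^2
\]
neighbours in its own leader. It has at most $7qi+\omega^2+1$ neighbours in any other leader, where the last term accounts for the founder. It has at most $2L^2$ neighbours in any remaining class. Since $q=o(p)$, $qJ=o(1)$ and $pw\ge L^{13}$, its own leader wins. This completes the induction and the proof.
\end{proof}

\section{The sparse case}\label{sec:sparse}
We now prove Theorem~\ref{thm:main}(i). Build a graph $H\subseteq G$ as the process runs, by adding at each move the edges from the mover to its supporters. By induction, all vertices that have ever held a given state lie in one component of $H$. It follows that a move merges at most two components. Moreover, every edge of $G$ inside a class belongs to $H$. It suffices to show that a.a.s.\ no component of $H$ ever has $C\log n$ vertices.

\subsection{Counting the moves in a component}
Call a move \emph{special} if it is not simple.

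\begin{lemma}\label{lem:potential}
Let $Q$ be the vertex set of a component of $H$ at some moment, and put $x=e(H[Q])-|Q|+1$. Then the vertices of $Q$ have made at most $2x$ special moves.
\end{lemma}
\begin{proof}
Follow the history of the fixed set $Q$ up to that moment. States held in $Q$ have never been held outside $Q$. Let $\Gamma$ be the graph of edges inside the classes in $Q$, let $k$ be the number of these classes, and put
\[
\Xi=e(\Gamma)-|Q|+k.
\]
Initially $\Xi=0$. The graph $\Gamma\subseteq H[Q]$ has at least $k$ components. So $\Xi$ is at most the dimension of its cycle space, which is at most $x$.

A move increases $e(\Gamma)$ by at least one. It decreases $k$ only if the mover was alone in its class, and then $e(\Gamma)$ increases by the number of supporters. Call a move \emph{neutral} if the mover was alone in its class and has exactly one supporter. Neutral moves leave $\Xi$ unchanged, and all other moves increase it. So at most $x$ moves are not neutral.

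A neutral special move takes place after the first round and destroys some state $\ell$. If $C_\ell$ had always been $\{\ell\}$, then $\ell$ would have declined to move in the first round, so it would be isolated and could never move. Hence $C_\ell$ once had two members, and an earlier move left it while it had at least two. That move was not neutral. Different destroyed states give different such moves, so at most $x$ special moves are neutral.
\end{proof}

\subsection{The first moment calculation}
Put $\delta=np/2$ if $np\ge\omega^2$, and $\delta=1$ otherwise. A.a.s.\ every non-isolated vertex has degree at least $\delta$. If $np\ge1$, then by Chebyshev's inequality a.a.s.\ at most $n/2$ vertices of each block are isolated. We bound probabilities on the intersection of these events, so that Claim~\ref{clm:simple} is available. Let
\[
\gamma=e^{-12r},\qquad s_0=\lceil(4/\gamma)\log n\rceil.
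\]

For each vertex $v$, let $\phi_1(v),\phi_2(v),\ldots$ be independent uniformly random neighbours of $v$. We use $\phi_j(v)$ as the supporter of the $j$th special move of $v$ that has one supporter. Such moves occur only after the first round, so, given $G$, these variables are independent of that round.

For a set $R$ of $h$ vertices, define a list $Y$ as follows. It starts with $R$, in a fixed order. Whenever a vertex outside $Y$ makes a simple move whose supporter is in $Y$, we append that vertex, and we call the edge to its supporter its \emph{arrival edge}.

\begin{claim}\label{clm:list}
Fix $R$, an integer $s\ge h$, and $k$ pairs of positions in $\{1,\ldots,s\}$. The probability that $Y$ reaches length $s$, and that the $k$ corresponding pairs of vertices are edges of $G$ but not arrival edges, is at most $p^ke^{h-\gamma s}$.
\end{claim}
\begin{proof}
Examine each prescribed pair as soon as both of its positions are filled, and declare failure if it is not as required. We also declare failure if the hypothesis of Claim~\ref{clm:simple} is violated. Let $k_i$ be the number of pairs examined by step $i$, and stop when $|Y|=s$. With $\theta_i=(1+12/n)^{-i}$, put
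\[
W_i=\mathbf 1\{\text{no failure by step }i\}\;p^{-k_i}e^{\theta_i|Y|}.
\]
Then $\E{W_0}\le e^h$.

At the next step, the list grows with some conditional probability $\pi$. The pairs examined so far do not contain the vertex that would be appended, so $\pi\le6|Y|/n$ by Claim~\ref{clm:simple}. Suppose that the list does grow. A newly examined pair that is exposed is either the arrival edge or a non-edge, and so causes failure. By Lemma~\ref{lem:law}(a), each of the other new pairs is an edge with conditional probability at most $p$. This cancels the increase in $p^{-k_i}$.

The calculation leading to~\eqref{eq:yule} now shows that $W_i$ is a supermartingale. Since $\theta_N\ge\gamma$, the claim follows from Markov's inequality.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}(i)]
Suppose that some component of $H$ reaches size $s_0$, and let $Q$ be the first such component at that moment. Its size $s$ satisfies $s_0\le s<2s_0$. Let $R$ be the set of vertices of $Q$ that have not made a simple move, and put $h=|R|$. The supporter of a simple move has either made its own simple move earlier or never makes one. Hence $Q$ consists of the first $s$ entries of the list $Y$ started from $R$.

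Each of the $s-h$ simple moves in $Q$ merged two components, since a fresh vertex is isolated in $H$. So exactly $h-1$ special moves merged two components. For each of them choose one edge from the mover to a supporter, and call it a \emph{link}. Say that $z$ of these moves had one supporter and $y=h-1-z$ had more. For each of the latter choose a second such edge. All of these edges, and the arrival edges, are distinct. Let $g$ be the number of remaining edges of $H[Q]$. In Lemma~\ref{lem:potential} we have $x=y+g$, and therefore
\begin{equation}\label{eq:links}
z\le h-1\le2(y+g).
\end{equation}

Given $s,h,y,g$, we count the possible descriptions of this structure in terms of positions in $Y$. List the links by the position of their mover, and chronologically for each mover.
\begin{itemize}
\item The sequence of movers can be chosen in at most $\binom{s+h-2}{h-1}\le(2es/h)^h$ ways.
\item There are at most $2^h$ ways to say which links come from moves with one supporter, and at most $s^h$ choices for the other ends of the links.
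\item There are at most $s^y$ choices for the second edges, and at most $s^{2g}$ choices for the remaining edges.
\item Each of the $z$ links with one supporter has the form $v\phi_j(v)$. For each $v$, record the successive differences of its indices $j$, starting from $0$. Altogether these are $z$ positive integers, whose sum is at most $2x$ by Lemma~\ref{lem:potential}. So there are at most $\binom{2x}{z}\le4^{y+g}$ choices.
\end{itemize}
A description prescribes $z+2y+g$ edges and $z$ of the variables $\phi_j(v)$. By Claim~\ref{clm:list}, for given $R$ it is realised with probability at most $p^{z+2y+g}\delta^{-z}e^{h-\gamma s}$. There are at most $(eN/h)^h=N^{1+y+z}(e/h)^h$ choices for $R$. The total probability for the given $s,h,y,g$ is thus at most
\begin{equation}\label{eq:term}
N\left(\frac{4e^3s^2}{h^2}\right)^{h}B^{z}\,(4sNp^2)^y\,(4s^2p)^g\,e^{-\gamma s},
\qquad\text{where }B=\max\{1,Np/\delta\}.
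\end{equation}

Choose $\eta\in(0,1)$ with $\sqrt{4e^3\eta}\le\gamma/2$. If $np\ge\omega^2$, then $B=2r$ and $sNp^2=O(c^2)$. If $np<\omega^2$, then $B\le r\omega^2$ and $sNp^2=O(\omega^5/n)$. In either case, for $c$ small and $n$ large, both $4B^2sNp^2$ and $4B^2s^2p$ are at most $\eta^2$. By~\eqref{eq:links},
\[
B^z(4sNp^2)^y(4s^2p)^g\le\eta^{2(y+g)}\le\eta^{h-1}.
\]
Since $(As^2/h^2)^h\le e^{\sqrt A\,s}$ for all $A,h>0$, the expression in~\eqref{eq:term} is at most $N\eta^{-1}e^{-\gamma s/2}=O(1/n)$. There are $O(s_0^5)$ choices of $(s,h,y,g)$. So a.a.s.\ no component of $H$ ever reaches size $s_0$.
\end{proof}

\section{Conclusions and some further directions}
We have determined when sequential label propagation breaks a block model into small pieces, when it recovers the blocks, and when it merges them. The first transition is located up to a constant factor, and the second up to a power of $\log n$. It would be interesting to sharpen both. We have not treated $p>(\log n)^{-C}$.

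Other versions of the dynamics remain open. If a vertex may leave its state in a tie, as in~\cite{CF,RAK}, then Lemma~\ref{lem:potential} fails, and small classes can keep changing for a long time. In the synchronous variant of~\cite{KLMP}, the first round already creates classes of size about $np$. Our criterion that a class of size $m$ takes off when $mnp^2$ is large then points to a threshold at $np\asymp n^{1/3}$. This is larger than the value $n^{1/5}$ suggested by the simulations in~\cite{KLPSS}, but it is only a heuristic.

\appendix
\section{The calculation of the growth rates}\label{app:rates}
\begin{proof}[Proof of Lemma~\ref{lem:rates}(iii)]
We have $a_b\ge0.8/r$ and $\psi_b\ge1-\Phi/2\ge1/2$, so $\kappa_b=\Omega(1)$. Write $\mu=\mu_{\ell,b}$, so that $\mu\le L^3p$, and put $\beta=L^9p+1/(np)$. Since $p\le L^{-16}$, we have $\mu^2\beta=O(p\mu)$. By Claim~\ref{clm:simple}, simple moves contribute at most $6\mu/(np)\le6\omega p\mu$ to $\rho_{\ell,b}$. It remains to consider moves with at least two supporters.

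Fix a waiting vertex $v\in V_b$, and let $N_k$ be its number of neighbours in $C_k$. The vertex $\ell$ belongs to $C_v$ for at most one $v$. That $v$ contributes $O(\mu^2/n)$ both to $\rho_{\ell,b}$ and to $\kappa_b\mu^2$, so we may assume that $\ell\notin C_v$. If $v$ has at least two neighbours in its own class, then it moves to $\ell$ only if $N_\ell\ge3$. This has probability at most $\mu^3\le\mu^2\beta$. So assume that $v$ has at most one neighbour in its own class. It suffices to show that $v$ moves to $\ell$ with at least two supporters with probability
\begin{equation}\label{eq:goal}
\tfrac12\psi_b\mu^2+O(p\mu+\mu^2\beta),
\end{equation}
since averaging over the waiting vertices then produces the factor $a_b$.

Call a class $C_k\ne C_v$ \emph{spoiled} if one of its vertices has a neighbour in $C_v\setminus\{v\}$. This depends only on $G-v$. An exposed pair whose vertices are now in different classes contains a founder that has left its class. As $v$ is still waiting, a pair between $C_k$ and $C_v$ can be exposed only if $k\in C_v$. This exception concerns at most $L^3$ classes, and not $C_\ell$. By Lemma~\ref{lem:law}(a), each of the other classes is spoiled with probability at most $L^6p$.

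By~\eqref{eq:regular}, all degrees in $G-v$ are at least $np/2-1$, except with probability $n^{-10}$. Condition on such a graph $G-v$. By Lemma~\ref{lem:law}(b), the edges from $v$ to vertices outside $C_v$ are independent. Their probabilities are at most $p_{uv}$, and for $u$ in an unspoiled class they equal $p_{uv}(1-O(1/(np)))$. Hence, if $C_\ell$ is unspoiled,
\[
\prb{N_\ell=2}=\tfrac12\mu^2+O\big(p\mu+\mu^3+\mu^2/(np)\big),
\]
and in every case $\prb{N_\ell\ge2}\le\mu^2$.

We have $\prb{N_\ell\ge3}\le\mu^3$. The probability that $N_\ell=2$ and that some other class contains three neighbours of $v$ is at most $\mu^2L^3p\,\Phi$. Outside these two events, $v$ moves to $\ell$ with at least two supporters only when $N_\ell=2$, and then it does so with probability $1/(1+Z')$. Here $Z'$ is the number of classes $C_k\ne C_\ell,C_v$ with $N_k\ge2$, and it is independent of $N_\ell$.

Both $Z'$ and $Z_b$ are sums of independent indicators. Coupling these class by class gives
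\[
\left|\E{\frac1{1+Z'}}-\psi_b\right|\le O\!\left(\frac{\Phi}{np}\right)+2L^6p^2+p^2\sum_{C_k\text{ spoiled}}m_k(m_k-1).
\]
Averaged over $G-v$, the last term is at most $\Phi L^6p+L^9p^2$. So the right-hand side is $O(\beta)$ on average. Combining these estimates gives~\eqref{eq:goal}.
\end{proof}

\end{document}
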